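# Low-frequency weight of an integrability-preserving observable in the thermodynamic limit of the XXZ chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the off-diagonal matrix elements of the nearest-neighbor $z$-interaction in the periodic XXZ chain at infinite temperature. In numerical studies, their variance vanishes at low frequency within a quasimomentum sector but not between different sectors. The vanishing is regarded as a signature of observables that preserve integrability. We prove that, for every anisotropy $|\Delta|>1$, it does not survive when the thermodynamic limit is taken first. With all diagonal and degenerate contributions removed, the broadened same-sector spectral function at zero frequency stays above an explicit positive constant as the broadening goes to zero. The proof follows the zeros of transfer-matrix eigenvalues as $\Delta$ changes. It assumes neither the string hypothesis nor hydrodynamics.

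## I. Introduction

The eigenstate thermalization hypothesis describes the off-diagonal matrix elements of observables in chaotic systems through a variance that depends smoothly on the frequency $\omega$ [1]. Interacting integrable systems also have such a variance, although their matrix elements are not Gaussian [2]. At low frequency, it has been found numerically to vanish for observables that preserve integrability when added to the Hamiltonian [3,4].

LeBlond and Rigol [5] resolved this effect in quasimomentum, for XXZ chains with up to 26 sites. For $S^z_1S^z_2$, they found that the variance vanishes as $\omega\to0$ within a quasimomentum sector, at every anisotropy studied. Between different sectors it does not vanish. Low-frequency suppression has since been used as a diagnostic of integrability [6,7], and the dependence on quasimomentum has been studied further numerically [8]. However, the features in Ref. [5] move to lower frequency as the length $L$ grows. This leaves open whether the vanishing is a property of the infinite chain.

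Here we show that it is not, throughout the easy-axis regime. This includes the value $\Delta=1.1$ used in Ref. [5].

The closest analytical results are lower bounds on diffusion from almost conserved products of two densities, a method due to Prosen [9,10]. Such bounds are known for the spin current [11,12], whose diagonal part vanishes by spin inversion. In generalized hydrodynamics, the corresponding weight comes from pairs of particle-hole excitations [13]. The $z$-interaction has a large diagonal part. This must be subtracted exactly, and what remains must be shown to couple to a product of densities.

We carry out both steps. The relation that we prove for the diagonal part has counterparts based on the string hypothesis or on hydrodynamics [14,15]. We use the quasilocal charges reviewed in Ref. [16] and the idea that they count holes [17]. Unitary Lax operators are used in a related way in Ref. [12]. Recent rigorous work on strings [18] is not needed.

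Section II defines the spectral functions and states the result. Sections III and IV treat different and equal quasimomenta, respectively, and Sec. V discusses the consequences. The appendices contain the locality estimates and the algebra.

## II. Model

We consider a ring of even length $L$ with

$$H=\sum_x h_x,\qquad h_x=S^x_xS^x_{x+1}+S^y_xS^y_{x+1}+\Delta S^z_xS^z_{x+1},$$

where $S^\nu=\sigma^\nu/2$. We work at zero magnetization, in either spin-inversion sector, of dimension $D$. The eigenstates have energies $E_\alpha$ and quasimomenta $k_\alpha$, and $\omega_{\alpha\beta}=E_\alpha-E_\beta$.

The observable is $U_{\rm n}=S^z_1S^z_2$. Its sum over translates is $U=\partial_\Delta H$, and $(U_{\rm n})_{\alpha\beta}=U_{\alpha\beta}/L$ when $k_\alpha=k_\beta$. With $\delta_\Omega(\omega)=\Omega/[\pi(\Omega^2+\omega^2)]$, define

$$\Phi^{=}_L(\Omega)=\frac LD\sum_{k_\alpha=k_\beta,\ E_\alpha\ne E_\beta}|(U_{\rm n})_{\alpha\beta}|^2\delta_\Omega(\omega_{\alpha\beta}),$$

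$$\Phi^{\ne}_L(\Omega)=\frac 1D\sum_{k_\alpha\ne k_\beta}|(U_{\rm n})_{\alpha\beta}|^2\delta_\Omega(\omega_{\alpha\beta}).$$

These are the scaled variances of Ref. [5], weighted by the density of eigenstate pairs and averaged over a width $\Omega$ around $\omega=0$.

Rotating every second spin by $\pi$ about $z$ maps $H(\Delta)$ to $-H(-\Delta)$ and preserves $U$. It therefore suffices to take $\Delta=\cosh\eta$ with $\eta>0$. Primes and dots denote $\partial_\theta$ and $\partial_\eta$, and $\langle F\rangle=\pi^{-1}\int_0^\pi F\,d\theta$. For integers $d\ge1$, let

$$a_d=\frac{\sinh d\eta}{\cosh d\eta-\cos2\theta}=\sum_{q\in\mathbb Z}e^{-d\eta|q|+2iq\theta},\qquad p_d=\int_0^\theta a_d,\qquad f_d=1-\frac1{d^2}.$$

For $N\ge2$ we always write $m=N-1$, $n=N+1$, and

$$A=\frac{a_m}m,\quad B=\frac{a_n}n,\quad \rho=\frac{\sinh N\eta}{N\sinh\eta},\quad \mu=\frac{N\coth N\eta-\coth\eta}{N^2-1}.$$

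Finally, let

$$z_N=N\Big(\frac{p_m}m-\frac{p_n}n\Big),\qquad u_N=z_N',\qquad w_N=\frac{2N^2(\rho^2-1)}{N^2\rho^2-1}AB-\mu u_N .$$

**Theorem.** *For every $\Delta>1$,*

$$\liminf_{\Omega\to0^+}\ \liminf_{L\to\infty}\ \Phi^=_L(\Omega)\ \ge\ \frac{64\,\Lambda^2}{\pi\sqrt{(2+\Delta^2)^3(1+2\Delta^2)}},\tag{1}$$

*where*

$$\Lambda=\frac{\sinh^2\eta}{8}\sum_{N\ge2}\frac{f_N}{N^2}\,\langle u_N'\,\dot z_N\,w_N\rangle .\tag{2}$$

*The series converges and each of its terms is strictly positive.*

We write $\tau$ for the normalized trace over all states and $\tau_0$ for the normalized trace in our sector. The corresponding Hilbert–Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_0$. Positive constants $C,c$ may change from line to line and never depend on $L$.

The energy current $j_x=i[h_{x-1},h_x]$ satisfies $i[H,h_x]=j_x-j_{x+1}$. Distinct translates of $h_x$ are orthogonal, as are those of $j_x$, and

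$$\chi=\tau(h_x^2)=\frac{2+\Delta^2}{16},\qquad \chi_j=\tau(j_x^2)=\frac{1+2\Delta^2}{32}.$$

## III. Different Quasimomentum Sectors

For any set $\mathcal P$ of eigenstate pairs, the Cauchy–Schwarz inequality gives

$$\Big|\frac1D\sum_{\mathcal P}O_{\alpha\beta}Z_{\beta\alpha}\Big|^2\le\frac\pi\Omega\Big[\frac1D\sum_{\mathcal P}|O_{\alpha\beta}|^2\delta_\Omega(\omega_{\alpha\beta})\Big]\Big(\Omega^2\|Z\|_0^2+\|[H,Z]\|_0^2\Big).\tag{3}$$

Between different sectors, a standard Mazur-type choice of $Z$ suffices. Let $\gamma$ be a real, even, smooth function of compact support with $\gamma(0)=1$, and take $Z=\sum_x\gamma(\Omega x)h_{x+1}$.

As $L\to\infty$, $\tau_0\to\tau$ on local operators and $\|U/L\|_0\to0$ (Appendix B). The sum on the left of Eq. (3) then tends to $\tau(U_{\rm n}h_1)=\Delta/16$. The last factor tends to $\Omega\int(\chi\gamma^2+\chi_j\gamma'^2)+o(\Omega)$. Since $\inf_\gamma\int(a\gamma^2+b\gamma'^2)=2\sqrt{ab}$,

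$$\liminf_{\Omega\to0^+}\liminf_{L\to\infty}\Phi_L^{\ne}(\Omega)\ge\frac{(\Delta/16)^2}{2\pi\sqrt{\chi\chi_j}}.\tag{4}$$

This test operator gives nothing within a sector, where it is a multiple of $H$.

## IV. Same Quasimomentum Sector

We construct an operator that has almost the same off-diagonal elements as $U$ and a negligible diagonal. We then compute its overlap with a product of two energy densities.

### A. Transfer matrices

Take an auxiliary spin of dimension $d$. The Lax operator $\mathcal L(\lambda)$ acts on it and on one site, and conserves their total $z$-component $\nu$. At $\lambda=\theta+i\eta/2$, its blocks with $|\nu|<d/2$ are

$$\begin{pmatrix}\sin(\theta+i\eta\nu)&ic_\nu\\ ic_\nu&\sin(\theta-i\eta\nu)\end{pmatrix},\qquad c_\nu=\sqrt{\sinh^2(\eta d/2)-\sinh^2\eta\nu},$$

with the site spin ordered as $\uparrow,\downarrow$. The one-dimensional blocks $\nu=\pm d/2$ equal $\sin(\theta+i\eta d/2)=is_de^{-ip_d}$, where $s_d=[\sin^2\theta+\sinh^2(\eta d/2)]^{1/2}$. Hence $G(\theta)=\mathcal L/s_d$ is unitary for real $\theta$.

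We use the following standard facts [16,19,20]. The transfer matrices $T_d(\lambda)=\mathrm{tr}_{\rm aux}\,\mathcal L_L\cdots\mathcal L_1$ commute with each other, with $H$, and with translation, magnetization and spin inversion. They are $\pi$-periodic and satisfy $T_d(\lambda)^\dagger=T_d(\bar\lambda)$. Writing $F^\pm(\lambda)=F(\lambda\pm i\eta/2)$, the fusion relation is

$$T_N^+T_N^-=T_mT_n+\phi_N,\qquad \phi_N=\big[\sin(\lambda+\tfrac{iN\eta}2)\sin(\lambda-\tfrac{iN\eta}2)\big]^L.\tag{5}$$

With $e_x=2h_x/\sinh\eta$, the Sutherland relation is

$$[e_1,G_2G_1]=i(G_2G_1'-G_2'G_1).\tag{6}$$

Set $t_d(\theta)=T_d^+(\theta)/s_d^L$ and

$$X_d=it_d^\dagger t_d'-La_d/d,\qquad W_d=it_d^\dagger\dot t_d-L\dot p_d/d .$$

The $X_d$ are conserved, and $X_1=W_1=0$. The operator $t_2(0)$ is $i^L$ times a translation, so $\dot t_2(0)=0$. Moreover $X_2(0)=2H/\sinh\eta$. It follows that

$$W_2'(0)=\dot X_2(0)=2U-\frac{2\Delta}{\sinh^2\eta}H .\tag{7}$$

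Call an operator $O$ *quasilocal* if it is the sum of all translates of $\sum_{r\le L}o_r$, up to an error of norm at most $Ce^{-cL}$. Here $o_r$ is independent of $L$, traceless, even under spin inversion, and supported on $r$ consecutive sites, with $\|o_r\|\le Ce^{-cr}$. For the density $o=\sum_ro_r$ and its translates $o(x)$ on the infinite chain, define

$$\langle\!\langle O,\tilde O\rangle\!\rangle=\sum_x\tau\big(o^\dagger\tilde o(x)\big),\qquad \mathcal K_O(y)=\sum_x\tau(o\,e_xe_{x+y}),\qquad \mathcal Q(O)=\sum_y\mathcal K_O(y).$$

**Lemma 1** (Appendix A).

(a) For fixed $d$, $\|t_d^\dagger t_d-1\|\le Ce^{-cL}$ uniformly in real $\theta$. The operators $X_d(\theta)$ and $W_d(\theta)$ are quasilocal, with Hermitian densities. Their $q$th Fourier coefficients obey the quasilocality bounds with $C$ replaced by $Ce^{-c|q|}$.

(b) For $O=X_d(\theta)$ or $W_d(\theta)$, both $\langle\!\langle O,O\rangle\!\rangle$ and $\sum_y|\mathcal K_O(y)|$ are bounded by a polynomial in $d$, uniformly in real $\theta$.

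(c) With $\kappa_d=\coth d\eta-d^{-1}\coth\eta$,

$$\mathcal Q(X_d)=\xi_d:=\frac{3\kappa_da_d^2-2f_da_d^3}{d},\qquad \mathcal Q(W_d)=\zeta_d:=\frac{\dot p_d(\kappa_da_d-2f_da_d^2)}{d}.$$

**Lemma 2** (Appendix B). For quasilocal operators, $\tau_0(O^\dagger\tilde O)/L\to\langle\!\langle O,\tilde O\rangle\!\rangle$. Also $\|O\|_0=O(\sqrt L)$, with a prefactor proportional to the constant $C$ in the definition. If $O$ is Hermitian and has finite range, then $\tau_0(O^4)=O(L^2)$.

### B. Diagonal matrix elements

Choose a joint eigenbasis of $H$ and the transfer matrices that is analytic in $\eta$. It exists by Rellich's theorem [21], applied to a generic linear combination of these commuting operators. In this basis, $U_{\alpha\beta}=(E_\beta-E_\alpha)\langle\alpha|\partial_\Delta\beta\rangle$ for $\alpha\ne\beta$. Thus $U$ has no off-diagonal elements between degenerate states.

Call $\psi$ *admissible* if it is a rational function of $e^{2i\theta}$ with no poles in $|\mathrm{Im}\,\theta|<\eta/2$. Its Fourier coefficients are then bounded by $e^{-\eta|q|}$ times a polynomial in $|q|$. By Lemma 1(a), Fourier series define $\langle\psi X_d^\pm\rangle$ and $\langle\psi W_d^\pm\rangle$ as quasilocal operators. Appendix C shows that $u_N$ is positive on the real axis and has no zeros in this strip, so $\dot z_N/u_N$ is admissible.

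Fix $N$ and drop it from $f_N,z_N,u_N$. Put $\mathcal X=X_m+X_n$, $\mathcal W=W_m+W_n$, and

$$R_N[\psi]=\Big\langle\psi\Big\{W_N^++W_N^--f\mathcal W+\frac i2(X_N^+-X_N^-)-\frac{\dot z}{u}\big(X_N^++X_N^--f\mathcal X\big)\Big\}\Big\rangle.\tag{8}$$

**Lemma 3.** For admissible $\psi$ and a uniformly random eigenstate $\alpha$ in our sector, $R_N[\psi]_{\alpha\alpha}/\sqrt L\to0$ in probability.

*Proof.* In this proof every operator stands for its diagonal element. Derivatives of eigenvalues equal diagonal elements of derivatives. We write $\simeq$ for equality up to errors exponentially small in $L$.

*Typical states.* Let $d\in\{m,N,n\}$. On positive operators, $\tau_0\le C\sqrt L\,\tau$. Each derivative of $t_d$ is bounded by a power of $L$, for $\theta$ within distance $1/L$ of the real axis. Apply Lemma 1(a) and Markov's inequality on a fine grid in $\theta$. This gives $|t_d(\theta)|\simeq1$ for all real $\theta$, outside an exponentially small fraction of states.

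By interpolation, each $\theta$-derivative of $|t_d|^2$ is also exponentially small. Therefore

$$it_d'/t_d\simeq La_d/d+X_d,\qquad i\dot t_d/t_d\simeq L\dot p_d/d+W_d$$

in every fixed $C^p$ norm. By Lemmas 1(a) and 2, the $C^p$ norms of $X_d$ and $W_d$ are $O(\sqrt L)$ in probability. Those of their imaginary parts are exponentially small with probability tending to one.

*Location of the zeros.* The function $Y=T_mT_n/\phi_N$ is analytic in $|\mathrm{Im}\,\lambda|\le\eta/2$. On the real axis, Eq. (5) gives $Y=|t_N|^2-1\simeq0$. On the upper edge,

$$Y^+(\theta)=t_mt_n\,e^{-iL(p_m-p_n)},\tag{9}$$

so $|Y|\simeq1$ on both edges.

Suppose that $T_N(\lambda)=0$ with $0\le\mathrm{Im}\,\lambda\le\eta/2$. Equation (5) gives $Y^\pm(\lambda)=-1$. The three-lines theorem, applied at $\lambda-i\eta/2$, yields

$$1\le(1+Ce^{-cL})\exp(-2cL\,\mathrm{Im}\,\lambda/\eta).$$

Together with complex conjugation, this shows that all zeros $\lambda_i$ of $T_N$ in the closed strip are exponentially close to the real axis. There are at most $L$ of them per period.

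*Motion of the zeros.* Equation (9) gives $i\partial_\theta\ln Y^+\simeq Lu+\mathcal X$ and $i\partial_\eta\ln Y^+\simeq L\dot z+\mathcal W$. Since $u>0$, the zeros are simple with probability tending to one. Differentiating $Y^+(\lambda_i)=-1$ gives

$$-\dot\lambda_i\simeq\Big(\frac{\dot z}u+\vartheta\Big)(\mathrm{Re}\,\lambda_i),\qquad \vartheta=\frac{\mathcal W-(\dot z/u)\mathcal X}{Lu+\mathcal X}.\tag{10}$$

*Sums over the zeros.* On the upper edge,

$$T_N'/T_N\simeq LF'-iX_N,\qquad \dot T_N/T_N\simeq L\dot F-iW_N-\tfrac12X_N .$$

Here the dots are taken at fixed $\lambda$, and

$$F(\lambda)=\frac n{2N}\ln\sin\big(\lambda+\tfrac{im\eta}2\big)+\frac m{2N}\ln\sin\big(\lambda-\tfrac{in\eta}2\big).$$

The lower edge carries the complex conjugates.

Let $\psi$ first be a trigonometric polynomial, and integrate $\psi T_N'/T_N$ and $\psi\dot T_N/T_N$ around one period of the strip. The terms containing $F$ can be moved to the real axis, where $\mathrm{Im}\,F=-fz/2+\text{const}$. The residue theorem gives

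$$2\sum_i\psi(\lambda_i)\simeq Lf\langle\psi u\rangle+\langle\psi(X_N^++X_N^-)\rangle,\tag{11}$$

$$-2\sum_i\psi(\lambda_i)\dot\lambda_i\simeq Lf\langle\psi\dot z\rangle+\Big\langle\psi\Big\{W_N^++W_N^-+\frac i2(X_N^+-X_N^-)\Big\}\Big\rangle.\tag{12}$$

The errors are small in every $C^p$ norm, so both formulas extend to admissible $\psi$ by summing Fourier series.

By Eq. (11), the measure $(2/L)\sum_i\delta_{\mathrm{Re}\,\lambda_i}$ converges weakly in probability to $fu\,d\theta/\pi$. Weak convergence is uniform on sets of test functions that are bounded in $C^1$. Since $\sqrt L\,\psi\vartheta$ is bounded in $C^1$ in probability,

$$2\sum_i(\psi\vartheta)(\mathrm{Re}\,\lambda_i)=f\big\langle\psi\{\mathcal W-(\dot z/u)\mathcal X\}\big\rangle+o(\sqrt L)$$

in probability. Insert Eq. (10) into Eq. (12), and use this formula together with Eq. (11) for $\psi\dot z/u$. The terms of order $L$ cancel, leaving $R_N[\psi]=o(\sqrt L)$. ∎

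### C. Off-diagonal matrix elements

The Fourier coefficients of $u_N$ are $N(e^{-m\eta|q|}/m-e^{-n\eta|q|}/n)$. With the convention $f_1u_1=0$, they satisfy

$$u_N^++u_N^--f_{N-1}u_{N-1}-f_{N+1}u_{N+1}=2\delta_{N,2}\sum_qe^{2iq\theta}.$$

Hence the terms containing $W_d$ telescope in

$$R^{(J)}=-\frac14\sum_{N=2}^JR_N[u_N'].$$

They leave $\frac12W_2'(0)$ and a boundary term. By Eq. (7),

$$R^{(J)}=U+\mathcal B_J+(\text{a diagonal operator}),\tag{13}$$

$$\mathcal B_J=\tfrac14\big\langle f_Ju_J'W_{J+1}-f_{J+1}u_{J+1}'W_J\big\rangle .$$

For large $N$, both $u_N'$ and $u_N'\dot z_N/u_N$ are exponentially small in $N$ on the closed strip. The shifts in Eq. (8) can then be moved onto these functions. Lemma 1(b) gives

$$\lim_{J\to\infty}\langle\!\langle\mathcal B_J,\mathcal B_J\rangle\!\rangle=0,\qquad \sum_{N\ge2}\sum_y\big|\mathcal K_{R_N[u_N']}(y)\big|<\infty,\tag{14}$$

where Lemma 1(a) covers the finitely many small $N$.

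Appendix C inserts Lemma 1(c) into Eq. (8) and finds

$$\mathcal Q(R_N[\psi])=-\frac{2f_N}{N^2}\langle\psi\,\dot z_Nw_N\rangle .\tag{15}$$

It also proves that $w_N>0$, and that $u_N'\dot z_N>0$ except where $\sin2\theta=0$. This establishes the claims about the series (2).

### D. Low-frequency bound

With $\gamma$ as in Sec. III, let $Z$ be the traceless part of $\sum_{x,y}\gamma(\Omega y)h_xh_{x+y}$. At fixed $\Omega$ it has finite range. Denote diagonal and off-diagonal parts by subscripts. Equation (13) gives

$$\tau_0(ZU_{\rm off})=\tau_0(ZR^{(J)})-\tau_0(ZR^{(J)}_{\rm diag})-\tau_0\big(Z(\mathcal B_J)_{\rm off}\big).\tag{16}$$

The second term is $o(L)$. To see this, fix $\epsilon>0$. States with $|R^{(J)}_{\alpha\alpha}|\le\epsilon\sqrt L$ contribute at most $C\epsilon L$. The other states form a fraction $\epsilon_L\to0$, by Lemma 3. By Hölder's inequality and Lemma 2, they contribute at most

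$$\|R^{(J)}\|_0\,\tau_0(Z^4)^{1/4}\,\epsilon_L^{1/4}=o(L).$$

The third term is at most $\|Z\|_0\|\mathcal B_J\|_0$ in modulus. Divide Eq. (16) by $L$, and let first $L\to\infty$ and then $J\to\infty$. Lemma 2 and Eq. (14) give

$$\lim_{L\to\infty}\frac{\tau_0(ZU_{\rm off})}L=-\frac{\sinh^2\eta}{16}\sum_{N\ge2}\sum_y\gamma(\Omega y)\,\mathcal K_{R_N[u_N']}(y).$$

As $\Omega\to0$, this tends to $\Lambda$, by dominated convergence and Eq. (15).

It remains to evaluate the last factor in Eq. (3). By the continuity equation, $i[H,Z]$ is a sum of anticommutators $\{j_x,h_{x+y}\}$ weighted by first differences of $\gamma(\Omega y)$. Distinct products of separated densities are orthogonal, and the boundedly many overlapping offsets $y$ are subleading. Therefore

$$\Omega^2\langle\!\langle Z,Z\rangle\!\rangle+\langle\!\langle[H,Z],[H,Z]\rangle\!\rangle=\Omega\int\big(2\chi^2\gamma^2+4\chi\chi_j\gamma'^2\big)+o(\Omega).$$

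The infimum of the integral is $4\sqrt{2\chi^3\chi_j}$. Apply Eq. (3) with $O=U$ and with $\mathcal P$ the set of nondegenerate pairs. The left side of Eq. (1) is then at least $\Lambda^2/(4\pi\sqrt{2\chi^3\chi_j})$, which is the stated constant. ∎

## V. Summary and Discussion

For $|\Delta|>1$, both spectral functions of the $z$-interaction stay bounded away from zero at low frequency when $L\to\infty$ first. The dip seen in Ref. [5] is therefore a finite-size feature. This is compatible with the collapse in $\omega L$ reported there, and with suppression at exponentially small frequencies [3].

The additional cuts made in Ref. [5], namely $|E_\alpha+E_\beta|\le0.05L$ and $k\ne0,\pi$, do not change the result. Every pair they discard involves a state from a vanishing fraction of the sector. Since $\tau_0(U^4)=O(L^2)$, these pairs carry vanishing weight per site.

A Lorentzian is an average of normalized rectangular windows. Equation (1) therefore excludes any $L$-independent bound of size $o(\omega)$ on the weight per site in $0<|\omega_{\alpha\beta}|\le\omega$. In particular, no spectral gap or $\omega^2$ law can hold uniformly in $L$.

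The squared norm per site of the adiabatic gauge potential obeys

$$\frac1{LD}\sum_{E_\alpha\ne E_\beta}\frac{|U_{\alpha\beta}|^2}{\omega_{\alpha\beta}^2}\ge\frac{\pi\,\Phi_L^=(\Omega)}{\Omega}$$

for every $\Omega$. It thus diverges as $L\to\infty$, although the deformation preserves integrability.

The result is a lower bound, and we do not claim that the constant is sharp. We have not determined the line shape inside the frequency window or the rate at which the dip closes. The case $|\Delta|\le1$ is not covered, because the sum over $N$ uses exponential decay specific to the easy-axis regime.

## Appendix A: Quasilocality

Let $M_r=G_r\cdots G_1$. Let $\tau_{\rm a}$ be the normalized trace over the auxiliary spin, and $\Pi=1-\tau_{\rm a}$.

**Loss of memory.** Let $\varepsilon_r\le1$ be the maximum of $\|\Pi(M_r^\dagger YM_r)\|^2$ over traceless auxiliary operators $Y$ with $\|Y\|=1$. Expanding in Pauli strings on the later sites gives $\varepsilon_{r+r'}\le\varepsilon_r\varepsilon_{r'}$.

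Suppose that $\varepsilon_r=1$ for all $r$. The spaces $\{Y:\tau_{\rm a}(M_r^\dagger YM_r)=0\}$ are then nonzero and decreasing, so they share some $Y\ne0$. Define

$$\mathcal E_{\sigma\sigma'}(V)=\mathrm{tr}_{\rm site}\,G(V\otimes|\sigma\rangle\langle\sigma'|)G^\dagger .$$

Then $\mathrm{tr}(YV)=0$ on the smallest space $\mathcal V$ that contains $1$ and is invariant under these four maps.

We show that $\mathcal V$ contains every matrix, by a state-preparation argument in the spirit of Ref. [22]. Label the auxiliary states $1,\dots,d$ upward, and recall that every $c_\nu\ne0$.

- Iterating $\mathcal E_{\uparrow\uparrow}$ on $1$ converges to a multiple of $|d\rangle\langle d|$.
- The maps $\mathcal E_{\downarrow\uparrow}$ and $\mathcal E_{\uparrow\downarrow}$ then generate all $|l\rangle\langle d|$ and $|d\rangle\langle l|$.
- The map $\mathcal E_{\downarrow\downarrow}$ sends $|l\rangle\langle l'|$ to a multiple of itself plus a nonzero multiple of $|l-1\rangle\langle l'-1|$, for $l,l'>1$. This generates the remaining matrix units.

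Thus $Y=0$, a contradiction. Submultiplicativity and compactness in $\theta$ now give $\varepsilon_r\le Ce^{-cr}$ uniformly. The same decay holds if $Y$ also acts on the last site.

**Proof of (a).** Let $Y_k$ be an orthonormal basis of auxiliary matrices with respect to $\mathrm{tr}$, with $Y_0=1/\sqrt d$. For any $M$ and $\tilde M$,

$$(\mathrm{tr}_{\rm aux}M)^\dagger\,\mathrm{tr}_{\rm aux}\tilde M=\tau_{\rm a}(M^\dagger\tilde M)+\sum_{k\ne0}\mathrm{tr}_{\rm aux}(Y_k^\dagger M^\dagger Y_k\tilde M).$$

For $M=\tilde M=M_L$, the last sum is exponentially small. This proves the bound on $t_d^\dagger t_d-1$.

Let $\partial$ be $\partial_\theta$ or $\partial_\eta$, and let $g=i(\partial G)G^\dagger$ act on the last site. By cyclicity, $i\partial t_d$ is the sum of the translates of $\mathrm{tr}_{\rm aux}(gM_L)$. Take $\tilde M=gM_L$ in the identity above. Up to an exponentially small error, $it_d^\dagger\partial t_d$ is then the sum of the translates of $\tau_{\rm a}(M_L^\dagger gM_L)$.

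With the last site held fixed, the operators $\tau_{\rm a}(M_r^\dagger gM_r)$ for successive $r$ differ by at most $Ce^{-cr}$. They are Hermitian and even under spin inversion. Their trace is $\tau(g)$, which is computed below and equals the constant subtracted in $X_d$ or $W_d$.

Each difference $o_r$ extends analytically to a fixed strip in $\theta$, with norm at most $Ce^{Cr}$. Its Fourier coefficients are thus bounded by $C\min(e^{-cr},e^{Cr-c|q|})$, and hence by $Ce^{-c'(r+|q|)}$ for some $c'>0$. The same argument applies to the error term.

**Proof of (b).** Put $\hat g=g-\tau(g)$. By loss of memory, a density can be replaced by $M_r^\dagger\hat gM_r$ with $r\to\infty$. Tracing out the sites in order expresses $\tau(o\,o(x))$ and $\tau(o\,e_xe_y)$ through powers of $\mathcal E=(\mathcal E_{\uparrow\uparrow}+\mathcal E_{\downarrow\downarrow})/2$, separated by at most three local insertions. The insertions preserve diagonal auxiliary matrices. From the blocks of $G$, their norms are at most $Cd$.

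On diagonal matrices, $\mathcal E$ is a symmetric nearest-neighbor walk on $d$ points. Its hopping probabilities $c_\nu^2/2s_d^2$ lie between $(1-e^{-2\eta})^2/8$ and $1/2$, and its holding probability at the ends is at least $1/2$. It therefore contracts traceless diagonal matrices by a factor $1-c/d^2$.

Replacing the power of $\mathcal E$ across the largest gap by its limit gives zero, because one side contains a single traceless insertion. The correlations thus decay on a length $O(d^2)$, with a polynomial prefactor. This proves (b).

**Proof of (c).** Let $b=iG'G^\dagger$, $b^{\rm in}=iG^\dagger G'$, and $\mathsf E=\sum_{x=1}^{r-1}e_x$. A hat again denotes the traceless part. Equation (6) gives, by induction,

$$M_r(\mathsf E+\hat b_1^{\rm in})M_r^\dagger=\mathsf E+\hat b_r .$$

Tracing $e_x$ over either of its sites gives zero, and tracing $e_x^2$ gives a scalar. Bonds that extend to the right of the last site therefore do not contribute to $\mathcal Q$. The density is exponentially localized near that site, so adding $\hat b_1^{\rm in}$ to $\mathsf E$ has a vanishing effect as $r\to\infty$. Hence

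$$\mathcal Q=\lim_{r\to\infty}\tau\big(M_r^\dagger\hat gM_r(\mathsf E+\hat b_1^{\rm in})^2\big)=\lim_{r\to\infty}\tau\big(\hat g(\mathsf E+\hat b_r)^2\big)=\tau(\hat g\,\hat b^2).$$

In the last step, every term containing $\mathsf E$ is removed by tracing its leftmost site.

The two one-dimensional blocks have total weight $1/d$. In them $b=a_d$, and $g=\dot p_d$ for $\partial=\partial_\eta$. Each other block has weight $1/d$ and lies in $SU(2)$. There $g$, $b$, $gb^2$ and $b^3$ are traceless, and differentiation gives

$$\tfrac12\mathrm{tr}\,b^2=a_d^2-c_\nu^2/s_d^2,\qquad \tfrac12\mathrm{tr}\,gb=-\dot s_ds_d'/s_d^2=\dot p_da_d .$$

A geometric sum gives $d^{-1}\sum_\nu c_\nu^2/s_d^2=\kappa_da_d$. Therefore

$$\tau(b)=a_d/d,\qquad\tau(b^2)=a_d^2-\kappa_da_d,\qquad\tau(b^3)=a_d^3/d,$$

$$\tau(g)=\dot p_d/d,\qquad\tau(gb)=\dot p_da_d,\qquad\tau(gb^2)=\dot p_da_d^2/d .$$

Expanding $\tau(\hat b^3)$ and $\tau(\hat g\hat b^2)$ gives $\xi_d$ and $\zeta_d$. ∎

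## Appendix B: Traces at Zero Magnetization

For an operator that acts trivially on at least one site, the spin-inversion term in the sector projector has zero trace. Counting configurations then shows that the restriction of $\tau_0$ to $r\ll\sqrt L$ sites has density

$$1-\frac1L\sum_{x<y}\sigma_x^z\sigma_y^z+O(r^4/L^2)$$

with respect to $\tau$.

Take two traceless, inversion-even operators with disjoint supports. The first two terms contribute nothing to the expectation of their product. The $O(L^2)$ disjoint pairs of translates thus contribute $O(r^4)$ times the product of the norms. Overlapping pairs give their value under $\tau$, with a total error of $O(r^3)$ times that product.

These estimates are summable over the pieces $o_r$ with $r\le L^{1/4}$. Longer pieces and the error terms are negligible, because $\tau_0\le C\sqrt L\,\tau$. This proves the first two claims of Lemma 2.

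For the fourth moment, group the four factors into clusters of overlapping supports. There are $O(L^2)$ terms with at most two clusters. Every other term has at least two isolated factors and is $O(L^{-2})$. The total is $O(L^2)$. ∎

## Appendix C: Evaluation and Sign of the Overlap

Fix $N$ and drop it from $f,z,u,w$. Set

$$P=\coth\eta,\qquad K=mn,\qquad \Sigma=mA+nB,\qquad \ell=\frac{K\sinh^2N\eta}{\sinh m\eta\,\sinh n\eta}=\frac{KN^2\rho^2}{N^2\rho^2-1}.$$

Then $u=N(A-B)$ and $w=2(N^2-\ell)AB-N\mu(A-B)$.

**Proof of Eq. (15).** The Fourier series of $p_d$ gives $\dot p_d=d\,a_d'/(4a_d)$, so

$$\dot z=-\frac{N\sinh N\eta\,\sinh\eta\,\sin2\theta}{(\cosh m\eta-\cos2\theta)(\cosh n\eta-\cos2\theta)}.\tag{C1}$$

The addition formulas, with $N\coth N\eta=P+K\mu$, give

$$2NAB=P(A-B)+\mu\Sigma,\qquad u'=4\dot z\,(A+B-\mu),$$

$$a_N^++a_N^-=\Sigma,\qquad a_N^+a_N^-=\ell AB,\qquad\tfrac i2(a_N^+-a_N^-)=-\dot z/N,$$

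$$\kappa_N=Nf\mu,\qquad m\kappa_m=\tfrac\ell N(P+m\mu)-NP,\qquad n\kappa_n=NP-\tfrac\ell N(P-n\mu).$$

Eliminating $P$ with the first identity,

$$m\kappa_mA+n\kappa_nB=2\ell AB-N(2NAB-\mu\Sigma),$$

$$m\kappa_mA^2+n\kappa_nB^2=2\ell AB(A+B-\mu)-N(A+B)(2NAB-\mu\Sigma).$$

Write $\zeta_d=-v_d'/4$ with $v_d=f_da_d^2-\kappa_da_d$. Substitution gives

$$v_N^++v_N^--f(v_m+v_n)=f(A-B)^2 .$$

Differentiating this, and substituting in the same way for $\xi_d$, we obtain

$$\zeta_N^++\zeta_N^--f(\zeta_m+\zeta_n)=-\frac{2f\dot z}{N}(A-B)(A+B-\mu),$$

$$\frac i2(\xi_N^+-\xi_N^-)=\frac{f\dot z}{N^2}\big[2\Sigma^2-3N\mu\Sigma-2\ell AB\big],$$

$$\xi_N^++\xi_N^--f(\xi_m+\xi_n)=\frac{fu}{N^2}\big[2\Sigma^2-3N\mu\Sigma+(4N^2-6\ell)AB-2N(A^2-B^2)\big].$$

Add the first two lines and subtract $\dot z/u$ times the third. The result is $-2f\dot zw/N^2$, which proves Eq. (15).

**Zeros and monotonicity of $u$.** We have $u=NAB(1/B-1/A)$. The last factor is affine in $\cos2\theta$, with positive slope $m/\sinh m\eta-n/\sinh n\eta$. Since $\tanh x/x$ decreases, at $\cos2\theta=-\cosh\eta$ we have

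$$A=\frac{\tanh\frac{N\eta}2+\tanh\frac{(N-2)\eta}2}{2m}\ \ge\ \frac{\tanh\frac{N\eta}2}{N}\ \ge\ \frac{\tanh\frac{N\eta}2+\tanh\frac{(N+2)\eta}2}{2n}=B .$$

So $u$ can vanish only at a real value $\cos2\theta\le-\cosh\eta$, which lies outside the open strip.

For real $\theta$, the three factors $A$, $B$ and $1/B-1/A$ are positive and strictly increasing in $\cos2\theta$. Thus $u'$ has the sign of $-\sin2\theta$. By Eq. (C1), so does $\dot z$.

**Positivity of $w$.** The maximum of $1/B-1/A$ is attained at $\theta=0$ and equals

$$n\tanh\frac{n\eta}2-m\tanh\frac{m\eta}2=\frac{2N(\rho+1)}{K\rho\mu+(\rho+1)P}.$$

Inserting this into $w/(AB)$ shows that $w>0$ for all $\theta$ if

$$(\rho-\rho^{-1})(P-\mu)>K\mu .\tag{C2}$$

The partial-fraction expansion of $\coth$ gives

$$\mu=\sum_{q\ge1}\frac{2\pi^2q^2\,\eta}{(\pi^2q^2+\eta^2)(\pi^2q^2+N^2\eta^2)} .$$

Hence $0<\mu<P-1/\eta$, and $\mu/\eta$ decreases with $\eta$. Since $\partial_\eta\ln\rho=K\mu$ and $\rho\to1$ as $\eta\to0$, it follows that $\ln\rho>K\mu\eta/2$. Therefore

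$$\rho-\rho^{-1}>2\ln\rho>K\mu\eta .$$

Multiplying by $P-\mu>1/\eta$ proves Eq. (C2). ∎
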